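\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\def\Prob{{\sf P}}
\def\E{{\sf E}}
\def\cH{\mathcal H}
\def\ep{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Sharp small ball asymptotics]{Sharp small ball asymptotics and comparison theorems\\ for Green Gaussian fields\\ in weighted $L_p$-norms and in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Small ball probabilities, Gaussian fields, comparison theorems, regularized determinants}

\begin{abstract}
We obtain the sharp small ball asymptotics in weighted $L_p$-norms, $1\le p\le\infty$, for Gaussian fields whose covariance is the Green function of an elliptic operator on a compact manifold of arbitrary dimension, with or without boundary. The only non-local quantity in the answer is the regularized determinant of the operator, and it enters in the same way for all $p$. Comparison theorems for different weights and different manifolds follow.
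\end{abstract}

\maketitle

\section{Introduction}

Given a Gaussian random function $X$ and a norm, the small ball problem asks how $\Prob\{\|X\|\le\ep\}$ decays as $\ep\to0$; see the surveys \cite{LS,F03}. One would like to know the \emph{sharp} asymptotics, with relative error $o(1)$. As a rule, only the logarithm of the probability is accessible.

The exception is the $L_2$-norm, where the probability is determined by the eigenvalues of the covariance. Nazarov and Nikitin \cite{NN,N} found the sharp asymptotics for the \emph{Green} processes, whose covariance inverts an ordinary differential operator. Nazarov and Pusev \cite{NP} determined how it changes with the weight. The theory now covers many fractional processes \cite{CK,CKNR} and some tensor product fields \cite{FT}; see the survey \cite{NPe}.

For $p\ne2$ the eigenvalues no longer determine the probability. To our knowledge, sharp results in $L_p$ have been confined to the Wiener process and its near relatives, which can be reduced to a diffusion; see \cite{Nov,F03,F14}. For integrated Brownian motion \cite{CL} and for random fields \cite{LLS,BNU} the known results are logarithmic, and for fields they usually give only the order of the logarithm.

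Here we solve the problem for Green fields with smooth coefficients and local boundary conditions, in every dimension $d$ and for all $1\le p\le\infty$. If the covariance of $X$ inverts an elliptic operator $L$ of order $2n>d$, and $H=n-d/2$, the result for the uniform norm reads
$$
\Prob\{\max|X|\le\ep\}\sim\sqrt{\det L}\;\ep^{\,n\zeta(0)/H}\exp\Big(-\sum_{j=0}^dc_j\,\ep^{-(d-j)/H}\Big).
$$
Here $\zeta$ is the spectral zeta function of $L$, and the $c_j$ are integrals of local expressions, like the heat kernel coefficients. So, up to local terms, the spectrum does govern small balls in non-Hilbert norms. The general statements are given in Section 2. In Sections 6 and 7 we extend the Nazarov--Pusev formula for separated boundary conditions to all $p$, and treat the Whittle--Mat\'ern fields.

The proof has two main steps. In Section 3 we show that a field confined to a small ball forgets the operator beyond a microscopic distance. We use the Helffer--Sj\"ostrand representation \cite{HS}, the Poincar\'e inequality of \cite{KLS,B}, and weights in the manner of Combes and Thomas \cite{CT}. In Section 4 we control the dependence on the coefficients, although the corresponding Gaussian measures are mutually singular. For this we recognize the ball from a small number of adaptively chosen values of the field. The procedure is modelled on algorithms that search for the maximum of Brownian motion \cite{CHH,GVM}. Section 5 combines the two steps.

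We fix some notation. $W_2^n$ is the Sobolev space, $C^{1/3}$ is the H\"older space, and $Q(u)=Q(u,u)$ for a bilinear form $Q$. Positive constants $c,C,C_k$ may change from line to line. We freely use Anderson's inequality, Fernique's theorem and the log-concavity of Gaussian measures \cite{Lif}. We also need the Gaussian correlation inequality \cite{Roy}: $\E FF'\ge\E F\,\E F'$ for even log-concave functions $F,F'$ of a centered Gaussian vector.

\section{The sharp asymptotics}

Let $M$ be a smooth compact Riemannian manifold of dimension $d\ge1$, possibly with boundary. Fix an integer $n>d/2$ and put $H=n-d/2$. For every component of $\partial M$ choose a set $S\subset\{0,\dots,n-1\}$, and let
$$
\cH=\{u\in W_2^n(M):\ \partial_\nu^ku=0\ \text{on }\partial M\text{ for }k\in S\},
$$
where $\partial_\nu$ is the derivative along normal geodesics. Let $Q(u,w)$ be the integral over $M$ of a density which in local coordinates has the form
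$$
\sum_{|\alpha|,|\beta|\le n}a_{\alpha\beta}(x)D^\alpha u\,D^\beta w\,dx,\qquad a_{\alpha\beta}=a_{\beta\alpha}\in C^\infty .
$$
We assume that
\begin{equation}\label{coer}
Q(u)\ge c\|u\|^2_{W_2^n},\qquad u\in\cH .
\end{equation}
The \emph{Green field} $X$ is the continuous centered Gaussian field with Cameron--Martin space $(\cH,Q)$.

Let $v$ be a smooth positive measure on $M$, locally $dv=m\,dx$, and let $\|\cdot\|_p$ be the norm of $L_p(M,v)$. The form $Q$ generates a self-adjoint operator $L$ in $L_2(M,v)$, whose Green function is the covariance of $X$. As usual, $\zeta(z)$ is the continuation of $\operatorname{Tr}L^{-z}$, and $\det L=e^{-\zeta'(0)}$.

Let $\psi$ be a smooth positive weight. If $p=\infty$, we assume that $\psi\cH=\cH$. This holds for every $\psi$ if $\partial M=\varnothing$, or if each $S$ has the form $\{0,\dots,k-1\}$, $0\le k\le n$.

Near $\partial M$ we use coordinates $(x',x_d)$ in which $x_d$ is the distance to $\partial M$ and $x'$ is constant on normal geodesics. Assign to the variable $D^\gamma a_{\alpha\beta}$ the degree $2n-|\alpha|-|\beta|+|\gamma|$, and to $D^\gamma m$, $D^\gamma\psi$ the degree $|\gamma|$. We call a quantity \emph{local of degree $j$} if it equals
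$$
\int_Mb\,dx+\int_{\partial M}b'\,dx',
$$
where in every chart the densities $b$ and $b'$ are homogeneous polynomials, of degrees $j$ and $j-1$, in the variables of positive degree. Their coefficients must be universal functions of the variables of degree zero and of $d,n,p$ (and of $S$, in the case of $b'$). We also require that $b=0$ for odd $j$, and $b'=0$ for $j=0$.

For $h>0$ put
$$
Z(h)=\E\exp\big(-h^{-d-pH}\|\psi X\|_p^p\big)\quad(p<\infty),\qquad
Z(h)=\Prob\{\|\psi X\|_\infty\le h^H\}\quad(p=\infty).
$$

\begin{theorem}\label{T1}
Let $1\le p\le\infty$. As $h\to0$, there is a complete asymptotic expansion
\begin{equation}\label{main}
\ln Z(h)\sim\frac12\ln\det L+n\zeta(0)\ln h-\sum_{j\ge0}c_jh^{j-d},
\end{equation}
where $c_j$ is local of degree $j$, $\zeta(0)$ is local of degree $d$, and $c_0>0$.
\end{theorem}

The proof occupies Sections 3--5.

\begin{theorem}\label{T2}
As $\ep\to0$,
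\begin{equation}\label{sup}
\Prob\{\|\psi X\|_\infty\le\ep\}\sim\sqrt{\det L}\;\ep^{\,n\zeta(0)/H}\exp\Big(-\sum_{j=0}^dc_j\,\ep^{-(d-j)/H}\Big).
\end{equation}
For $1\le p<\infty$,
\begin{equation}\label{Lp}
\Prob\{\|\psi X\|_p\le\ep\}\sim\frac{(d+pH)\sqrt{\det L}}{\sqrt{2\pi dpHc_0}}\;h^{n\zeta(0)+d/2}\exp\Big(-\sum_{j=0}^d\frac{j+pH}{d+pH}\,c_jh^{j-d}\Big),
\end{equation}
where $h\asymp\ep^{1/H}$ is the small positive root of the equation
\begin{equation}\label{saddle}
\ep^p=h^{pH}\sum_{j=0}^{d-1}\frac{d-j}{d+pH}\,c_jh^j .
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{sup} is contained in \eqref{main}. Let $p<\infty$. Put $Y=\|\psi X\|_p^p$, $\lambda=h^{-d-pH}$ and $\Phi(\lambda)=-\sum_{j<d}c_jh^{j-d}$. Then \eqref{saddle} means that $\ep^p=-\Phi'(\lambda)$. For $s^2=\Phi''(\lambda)$ we have
$$
\lambda^2s^2\sim\frac{dpH}{(d+pH)^2}\,c_0h^{-d}\to\infty .
$$
The function $g(y)=\lambda e^{-\lambda y}\Prob\{Y\le y\}/\E e^{-\lambda Y}$ is a probability density. It is log-concave, since $Y$ is a convex function of $X$. By \eqref{main} and Taylor's formula, for every real $t$
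$$
\int e^{-t(y-\ep^p)/s}g(y)\,dy=\frac{\lambda e^{t\ep^p/s}}{\lambda+t/s}\cdot\frac{\E e^{-(\lambda+t/s)Y}}{\E e^{-\lambda Y}}\to e^{t^2/2}.
$$
So the laws with densities $s\,g(\ep^p+sy)$ converge weakly to the standard normal law. For log-concave densities with a continuous limit, weak convergence implies pointwise convergence \cite[Proposition 2]{CS}. Hence $s\,g(\ep^p)\to(2\pi)^{-1/2}$, which is \eqref{Lp}.
\end{proof}

\begin{corollary}\label{comp}
Consider two Green fields with weights, possibly on different manifolds, with the same $d,n,p$. Their small ball probabilities have the same order if and only if the numbers $c_0,\dots,c_{d-1}$, $\zeta(0)$ are the same for both. In this case
$$
\lim_{\ep\to0}\frac{\Prob\{\|\psi_1X_1\|_p\le\ep\}}{\Prob\{\|\psi_2X_2\|_p\le\ep\}}=\Big(\frac{\det L_1}{\det L_2}\Big)^{1/2}\exp\big(c_d^{(2)}-c_d^{(1)}\big).
$$
\end{corollary}

\begin{proof}
Sufficiency and the formula follow from Theorem \ref{T2}. If the probabilities have the same order, then so do the functions $Z$, and Theorem \ref{T1} gives necessity.
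\end{proof}

\begin{rem}
The universal functions in $c_j$ are constructed as limits over growing boxes. We do not evaluate them in closed form. For the Wiener process and $p=2$ one has $\det L=2$, $\zeta(0)=0$, $c_0=2^{-1/2}$, $c_1=0$, and \eqref{Lp} gives the classical expression $4\pi^{-1/2}\ep\exp(-\ep^{-2}/8)$.
\end{rem}

\section{The localization}

If $p=\infty$, we replace $X$, $Q(u)$, $v$ by $\psi X$, $Q(u/\psi)$, $\psi^{-2}v$. This preserves the spectrum of $L$, and quantities local in the new data are local in the old data. So in Sections 3--5 we take $\psi=1$ when $p=\infty$.

For large $R$ and $0<\rho\le\infty$ put
$$
B_R=B_{R,\rho}=\{y\in(-R,R)^d:\ y_d>-\rho\}.
$$
Let $\cH(B_R)$ consist of the functions in $W_2^n(\{y_d>-\rho\})$ which vanish outside $B_R$ and satisfy $\partial_d^ku=0$, $k\in S$, on the plane $y_d=-\rho$. All cut-off functions below are taken independent of $y_d$ near this plane, so they preserve the boundary conditions.

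A \emph{model of size $R$} consists of a domain $\Omega$, a space $\cH$ and data $\mathbf a=(a_{\alpha\beta},m,\psi)$. Either $\Omega$ is $B_R$ or $B_{2R}$, with $\cH=\cH(\Omega)$, or $(\Omega,\cH)$ is the pair from Section 2 dilated by a factor $\asymp R$. In the last case we use dilations and shifts of finitely many fixed charts, and $B_R$ lies in one of them; in a boundary chart $\partial M=\{y_d=-\rho\}$. Thus always $\cH(B_R)\subset\cH$. We require that $m^{\pm1},\psi^{\pm1}$ have bounded $C^1$-norms and that
\begin{equation}\label{model}
|a_{\alpha\beta}|\le CR^{|\alpha|+|\beta|-2n},\qquad Q(u)\ge c\sum_{k\le n}R^{2(k-n)}\|\nabla^ku\|^2_{L_2(\Omega)},\quad u\in\cH .
\end{equation}
All estimates will be uniform over models with given constants, for $R$ large enough. We write $O(R^{-\infty})$, and say \emph{negligible}, for a quantity which is $O(R^{-k})$ for every $k$.

Let $\phi$ be the Gaussian field of the model, and let $\|\phi\|=\sup_\Omega|\phi|$. Define the \emph{wall} by $\iota(u)=0$ for $|u|\le1$ and $\iota(u)=\infty$ otherwise. We use three families of potentials $V(y,u)$:
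\begin{equation}\label{pot}
\begin{gathered}
m\big((1-t)|\psi u|^p+tu^2/2\big),\quad0\le t\le1\quad(p<\infty);\\
mtu^2/2,\quad1\le t\le R;\qquad\qquad mtu^2/2+\iota(u),\quad0\le t\le R.
\end{gathered}
\end{equation}
Put $F(\phi)=\exp(-\int_\Omega V(y,\phi(y))\,dy)$ and $\langle G\rangle_\Omega=\E[GF]/\E F$.

We first record some rough bounds. For a box $I$ with sides $\asymp r$, let $P_I$ be the tensor Lagrange interpolation at $n^d$ regularly placed interior nodes. Then for $K>0$
\begin{equation}\label{gauss}
\Prob\{\|\phi\|_{C^{1/3}(\Omega)}>KR^H\}\le Ce^{-cK^2},\qquad
\Prob\{\|\phi-P_I\phi\|_{C(I)}>Kr^H\}\le Ce^{-cK^2}.
\end{equation}
Indeed, transfer $R^{-H}\phi$ (chart by chart) and $r^{-H}(\phi-P_I\phi)$ to the unit cube. By \eqref{model} and the Bramble--Hilbert lemma, their covariances are dominated by a multiple of that of the field with Cameron--Martin space $W_2^n$. Since $W_2^n\subset C^{1/2}$, this field has paths in $C^{1/3}$, and the theorems of Anderson and Fernique apply. For $r\asymp1$ we get the second bound in $C^{1/3}(I)$ as well.

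By Anderson's inequality, if a set of probability $1/2$ is covered by $N$ balls of equal radius, then the centered ball has probability at least $1/(2N)$. On a unit cube $I$, by \eqref{gauss}, $\phi$ is with probability at least $1/2$ the sum of a polynomial of norm $O(R^H)$ and an element of a fixed compact set. A ball of radius $CR^H$ in $C^{1/3}(\Omega)$ is covered by $\exp(R^C)$ uniform balls of radius $1/2$. Therefore, with some integer $A=A(d,n)\ge1$,
\begin{equation}\label{lower}
\Prob\{\|\phi\|_{C(I)}\le1\}\ge R^{-C},\qquad \E[F;\|\phi\|\le1/2]\ge e^{-R^A}.
\end{equation}
If the wall is present, let $F^\circ$ be $F$ with the wall removed. The function $r\mapsto\ln\E[F^\circ;\|\phi\|\le r]$ is concave and takes values in $[-R^A,0]$ for $r\ge1/2$. Hence
\begin{equation}\label{shell}
\E\big[F^\circ;\ |\|\phi\|-1|\le\omega\big]\le CR^A\omega\,\E F,\qquad\omega\le R^{-A}.
\end{equation}
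The bounds \eqref{gauss}--\eqref{shell} also hold for every centered Gaussian field whose covariance is dominated by that of $\phi$.

\begin{lemma}\label{L1}
Let $\mu=e^{-U}dx$ be a probability measure on a Euclidean space, where $U$ is smooth and $0<a\le\nabla^2U\le a'$. For vector fields $\mathbf z\in W_2^1(\mu)$ put
$$
\mathcal E(\mathbf z)=\int\Big(\sum_i|\nabla z_i|^2+\nabla^2U\,\mathbf z\cdot\mathbf z\Big)d\mu .
$$
{\rm(i)} For every smooth $G$ with $|\nabla G|\le1$ there is a vector field $\mathbf w$ with $|\mathbf w|\le1/a$ such that, for all $\mathbf z,G'\in W_2^1(\mu)$,
$$
\mathcal E(\mathbf w,\mathbf z)=\int\nabla G\cdot\mathbf z\,d\mu,\qquad\operatorname{Cov}(G,G')=\int\mathbf w\cdot\nabla G'\,d\mu .
$$
{\rm(ii)} $\int|\mathbf z|^2d\mu\le C\,\mathcal E(\mathbf z)\int|x|^2d\mu$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Part (i) is the Helffer--Sj\"ostrand representation \cite{HS}. One has $\mathbf w=\int_0^\infty\nabla T_tG\,dt$, where $T_t$ is the semigroup generated by $\Delta-\nabla U\cdot\nabla$, and $|\nabla T_tG|\le e^{-at}$.

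For (ii), put $\Sigma=\int|x|^2d\mu$ and $\bar{\mathbf z}=\int\mathbf z\,d\mu$. A log-concave measure satisfies $\operatorname{Var}f\le C\Sigma\int|\nabla f|^2d\mu$, see \cite{KLS,B}. So $\int|\mathbf z-\bar{\mathbf z}|^2d\mu\le C\Sigma\,\mathcal E(\mathbf z)$. For a unit vector $e$, part (i) with $G=e\cdot x$ gives
$(e\cdot\bar{\mathbf z})^2=\mathcal E(\mathbf w,\mathbf z)^2\le\mathcal E(\mathbf w)\mathcal E(\mathbf z)=\operatorname{Var}G\cdot\mathcal E(\mathbf z)\le\Sigma\,\mathcal E(\mathbf z)$.
\end{proof}

\begin{lemma}\label{L2}
Fix $q\ge1$. For any model of size $R$ and any potential \eqref{pot},
$$
\langle|\phi(0)|^q\rangle_\Omega=\langle|\phi(0)|^q\rangle_{B_R}+O(R^{-\infty}),
$$
where the right-hand side refers to the space $\cH(B_R)$ with the same data.
\end{lemma}

\begin{proof}
By \eqref{gauss} and \eqref{lower}, truncation of $|\phi(0)|$ at the level $R^{A+H}$ has a negligible effect. So it suffices to consider $G=f(\phi(0))$, with $f$ smooth and $|f|,|f'|\le1$.

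\emph{Step 1. Discretization.} Let $\Pi$ be the $Q$-orthogonal projection of $\cH$ onto $\cH(B_R)^\perp$. Write $\phi=\phi_0+\phi^\perp$, where $\phi_0$ is the field of $B_R$ extended by zero and $\phi^\perp$ is independent of it. For $0<s\le1$, the field $\phi_s=\phi_0+s\phi^\perp$ corresponds to the form
$$
Q_s(u)=Q(u-\Pi u)+s^{-2}Q(\Pi u)\ge Q(u).
$$
Fix a large $N$ and put $\delta=R^{-N}$. Divide $\Omega$ into cells of diameter $O(\delta)$ and volume $\asymp\delta^d$. Let $T\ni0$ contain one point from each cell, all interior to $\Omega$. Let $\widehat V$ be $V$ with $\iota(u)$ replaced by $\delta^{-d-1}(|u|-1)_+$. Put
$$
F_T(u)=\exp\Big(-\sum_{y\in T}{\rm vol}_y\,\widehat V(y,u(y))\Big),\qquad
\langle G\rangle_s=\frac{\E[G(\phi_s)F_T(\phi_s)]}{\E F_T(\phi_s)},
$$
where ${\rm vol}_y$ is the volume of the cell. We claim that
\begin{equation}\label{discr}
|\langle G\rangle_1-\langle G\rangle_\Omega|+|\langle G\rangle_\delta-\langle G\rangle_{B_R}|\le R^C\delta^{1/3},
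\end{equation}
with $C$ independent of $N$. Let $(u,\hat u)$ be $(\phi_1,\phi_1)$ or $(\phi_0,\phi_\delta)$. Outside an event of probability $Ce^{-cR^{2A}}$, the H\"older norms of $\phi_0$ and $\phi^\perp$ are at most $R^{A+H}$. Then $|\hat u(y)-u(y')|\le\omega:=R^{A+H+1}\delta^{1/3}$ for $y'$ in the cell of $y$. Apart from the wall, the exponents in $F_T(\hat u)$ and $F(u)$ differ by at most $R^C\omega$. The factor that replaces the wall equals $1$ if $\|u\|\le1-\omega$, and is at most $e^{-c\omega/\delta}$ if $\|u\|\ge1+2\omega$. By \eqref{lower} and \eqref{shell}, $\E|F_T(\hat u)-F(u)|\le R^C\delta^{1/3}\E F(u)$, and \eqref{discr} follows.

It remains to prove that, for fixed $N$, the quantity $s\,\partial_s\langle G\rangle_s$ is negligible uniformly in $s\in[\delta,1]$. From now on constants may depend on $N$. We drop the index in $\langle\cdot\rangle_s$, denote the corresponding measure by $\mu$, and write $\phi$ for its variable.

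\emph{Step 2. A priori bound.} Write $\widehat V=V^0+V^1$, where both terms are non-negative, even and convex, $V^0\le C$ on $[-1,1]$, and $V^0\ge c|u|-C$. For a unit cube $I\subset B_R$, factor $F_T=F_IF'$, where $F_I$ contains the terms $V^0$ with $y\in T\cap I$. The correlation inequality and \eqref{lower} give $\E F_T\ge R^{-C}\E F'$. Hence
$$
\mu\Big\{\delta^d\sum_{T\cap I}|\phi(y)|>r\Big\}\le R^Ce^{-cr}.
$$
The correlation inequality and \eqref{gauss} also give $\mu\{\|\phi-P_I\phi\|_{C(I)}>r\}\le Ce^{-cr^2}$. Since $\|P_I\phi\|_{C(I)}\le C\delta^d\sum_{T\cap I}|P_I\phi(y)|$, we obtain
\begin{equation}\label{mom}
\langle|\phi(y)|^k\rangle\le C_k\ln^kR,\qquad y\in B_R,\quad k\ge1 .
\end{equation}
We may smooth $V^0$ and $V^1$, keeping these properties, and pass to the limit at the end with $R$ fixed. So we assume that $\widehat V$ is smooth in $u$ with bounded second derivative.

\emph{Step 3. A weighted estimate.} For $\mathbf z\in\mathbb R^T$, let $\widetilde{\mathbf z}\in\cH$ be its extension with the least value of $Q_s$, and put $Q_{s,T}(\mathbf z)=Q_s(\widetilde{\mathbf z})$. This extension is $Q_s$-orthogonal to all functions vanishing on $T$. Under $\mu$, the vector $\phi|_T$ has density proportional to $e^{-Q_{s,T}/2}F_T$. Its form from Lemma \ref{L1} is
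$$
\mathcal E(\mathbf z)=\langle Q_{s,T}(\mathbf z)\rangle+\mathcal N(\mathbf z),\qquad
\mathcal N(\mathbf z)=\sum_{y\in T}\big\langle|\nabla_\phi z(y)|^2+{\rm vol}_y\widehat V''(y,\phi(y))z(y)^2\big\rangle .
$$
Let $\mathbf w$ be the vector field corresponding to $G$, and let $w=\widetilde{\mathbf w}$. Since $\|u\|^2\le CR^{2H}Q(u)$ on $\cH$, we have $|\mathbf w|\le C|T|R^{2H}\le R^C$.

Fix $k$. Put $\eta(y)=R^{-k\theta(y/R)}$, where $\theta$ is a cut-off function supported in $(-\frac12,\frac12)^d$, with $0\le\theta\le1$ and $\theta(0)=1$. Set
$$
u=\eta w,\qquad\mathcal J=\langle Q_s(u)\rangle+\mathcal N(u).
$$
We shall show that $\mathcal J\le C_kR^{-2k}$. Taking $\mathbf z=\eta^2\mathbf w$ in Lemma \ref{L1}(i), we get
$$
\langle Q_s(w,\eta^2w)\rangle+\mathcal N(u)=\eta(0)^2\operatorname{Var}G\le R^{-2k}.
$$
Since $\Pi w=\Pi(\eta w)=\Pi(\eta^2w)$, we have $Q_s(w,\eta^2w)-Q_s(u)=Q(\eta^{-1}u,\eta u)-Q(u)$. By Leibniz's rule and \eqref{model}, this difference is an integral over $B_{R/2}$ of products $D^\alpha uD^\beta u$ with $|\alpha|+|\beta|<2n$, whose coefficients are $O((R^{-1}\ln R)^{2n-|\alpha|-|\beta|})$. Put
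$$
\ell=R^{1/2},\qquad\mathcal M(r)=\ell^{-2n}\big\langle\|u\|^2_{L_2(B_r)}\big\rangle .
$$
The interpolation inequality for intermediate derivatives at scale $\ell$ gives
\begin{equation}\label{CT}
\mathcal J\le R^{-2k}+C_kR^{-1/2}\ln R\,\big(\mathcal J+\mathcal M(R/2)\big).
\end{equation}

To estimate $\mathcal M$, take a grid of cubes of side $\ell$, aligned with the plane $y_d=-\rho$. Let $b$ be a cube of the grid that meets $B_{3R/4}$, and let $b^*$ be the intersection of the doubled cube with $B_R$. Let $\chi$ be a cut-off function equal to $1$ on $b$ and supported in the doubled cube. Then $\chi u\in\cH(B_R)$, and so
\begin{equation}\label{cut}
Q_{s,T}(\chi u|_T)\le Q_s(\chi u)=Q(\chi u)\le C\big(\|\nabla^nu\|^2_{L_2(b^*)}+\ell^{-2n}\|u\|^2_{L_2(b^*)}\big).
\end{equation}
Condition on $\phi|_{T\setminus b^*}$. By \eqref{mom} and Jensen's inequality, the conditional expectation of $\delta^d\sum_{T\cap b^*}\phi(y)^2$ exceeds $\ell^{d+H}$ only with negligible probability. On that event we use the bound $|\mathbf w|\le R^C$. On its complement we apply Lemma \ref{L1}(ii) to the conditional measure and the vector field $\chi u|_{T\cap b^*}$. This gives
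$$
\Big\langle\delta^d\sum_T(\chi u)^2\Big\rangle\le C\ell^{d+H}\big(\langle Q(\chi u)\rangle+\mathcal N(\chi u)\big)+O(R^{-\infty}).
$$
By the embedding into $C^{1/3}$,
$$
\|\chi u\|^2_{L_2}\le C\delta^d\sum_T(\chi u)^2+C\delta^{2/3}R^{2n}Q(\chi u),
$$
and $\delta^{2/3}R^{2n}\le1$ for large $N$. Now sum over $b$ and use \eqref{cut}. Since $d+H-2n=-H$, we find
$$
\mathcal M(r)\le C\ell^{-H}\big(\mathcal J+\mathcal M(r+2\ell)\big)+O(R^{-\infty}),\qquad R/2\le r\le3R/4 .
$$
By \eqref{model}, $\mathcal M(R)\le CR^n\mathcal J$. A bounded number of iterations therefore yields $\mathcal M(R/2)\le C\mathcal J+O(R^{-\infty})$. Together with \eqref{CT}, this proves $\mathcal J\le C_kR^{-2k}$.

We have $s^{-2}\langle Q(\Pi w)\rangle=s^{-2}\langle Q(\Pi u)\rangle\le\mathcal J$. The left-hand side does not depend on $k$, so it is negligible.

\emph{Step 4. Conclusion.} By minimality, $\partial_sQ_{s,T}(\mathbf z)=-2s^{-3}Q(\Pi\widetilde{\mathbf z})$. Let $\widetilde\phi$ be the extension of $\phi|_T$. Lemma \ref{L1}(i) gives
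$$
s\,\partial_s\langle G\rangle=s^{-2}\operatorname{Cov}\big(G,Q(\Pi\widetilde\phi)\big)=2s^{-2}\langle Q(\Pi w,\Pi\widetilde\phi)\rangle .
$$
Integration by parts and the inequality $u\widehat V'(y,u)\ge0$ show that
$$
s^{-2}\langle Q(\Pi\widetilde\phi)\rangle\le\langle Q_{s,T}(\phi|_T)\rangle\le|T|\le R^C .
$$
By the Cauchy inequality and Step 3, $s\,\partial_s\langle G\rangle$ is negligible.
\end{proof}

\section{The dependence on the coefficients}

Now $\Omega=B_R$, and we regard the data $\mathbf a$ as a vector function with the uniform norm.

\begin{lemma}\label{L3}
Fix $q\ge1$. For every $R$, $\rho$, $S$, every family in \eqref{pot} and every $t$ there is a function $\Psi(\mathbf a)$ with the following properties. It is smooth near the data of any model, its $k$-th Fr\'echet derivative at such data has norm at most $R^{C_k}$, and
$$
\Psi(\mathbf a)=\langle|\phi(0)|^q\rangle_{B_R}+O(R^{-\infty}).
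$$
\end{lemma}

\begin{proof}
Put $K=R^{A+1}$ and $[u]=\min(|u|,KR^H)$. By \eqref{lower}, events of probability $Ce^{-cK}$ can be disregarded. We replace $F$ by a random variable $G=G_1G_2\in[0,1]$ which uses at most $R^C$ values of $\phi$.

\emph{Step 1. The finite part of the potential.} Denote this part by $V^\circ$. Let $\Lambda$ be a power of $R$ such that $V^\circ(y,[u])\le\Lambda/2$. Let $\mathcal P$ be an independent Poisson process in $B_R$ of intensity $\Lambda$. Put
$$
G_1=\prod_{y\in\mathcal P}\big(1-\Lambda^{-1}V^\circ(y,[\phi(y)])\big)
$$
if $|\mathcal P|\le K\Lambda(2R)^d$, and $G_1=0$ otherwise. The mean of the product over $\mathcal P$ equals $\exp(-\int V^\circ(y,[\phi])\,dy)$. The two truncations matter only with probability $Ce^{-cK}$. If there is no wall, we put $G_2=1$.

\emph{Step 2. The wall.} At level $j$, divide $B_R$ into $2^{jd}$ equal boxes. Put $r_j=2^{-j}R$ and $\eta_j=Kr_j^H$. Start at the first level with $r_j\le R^{-D}$, where $D=D(d,n)$ is large, and declare all its boxes active. At level $j$, read $P_I\phi$ for all active boxes $I$ and proceed as follows.
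\begin{itemize}
\item If $\|P_I\phi\|_{C(I)}>1+\eta_j$ for some active $I$, stop with $G_2=0$.
\item Otherwise, retain the active boxes with $\|P_I\phi\|_{C(I)}>1-\eta_j$. If there are more than $K^{2+2d/H}$ of them (an \emph{overflow}), stop with $G_2=0$.
\item Otherwise, the children of the retained boxes are the active boxes of level $j+1$.
\end{itemize}
If level $K$ is passed, put $G_2=1$. We claim that
\begin{equation}\label{alg}
\Prob\{G_2\ne\mathbf 1_{\|\phi\|\le1}\}\le Ce^{-cK}.
\end{equation}
By \eqref{gauss}, we may assume that $\|\phi\|_{C^{1/3}}\le KR^H$ and that $\|\phi-P_I\phi\|_{C(I)}\le\eta_j$ for all boxes of all levels $j\le K$. Then a wrong answer requires either $1<\|\phi\|\le1+2\eta_K$ or an overflow. The first event has probability at most $R^C2^{-KH}$, by \eqref{shell} with $t=0$.

Suppose that an overflow occurs at level $j$, and put $\eta=2\eta_j$. Then $\|\phi\|\le1+\eta$, and $\max_I|\phi|\ge1-\eta$ for every retained $I$. Consider the boxes $J$ of a coarser level, of size $r'\asymp K^{2/H}r_j$. At least $cK^2$ of them satisfy $\max_J|\phi|\ge1-\eta$. Since $D$ is large, the H\"older bound shows that none of these touches a face of $B_R$ on which all functions in $\cH$ vanish.

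For each $J$ not touching such a face, take $e_J\in\cH$ equal to $\eta$ on $J$ and supported in the doubled box $2J$, with
$$
Q(e_J)\le C\eta^2(r')^{-2H}\le CK^{-2}.
$$
Split these boxes into $3^d$ classes, in each of which the boxes $2J$ are disjoint. For a fixed class,
$$
\phi=\sum_J\xi_J\,e_J/\sqrt{Q(e_J)}+\phi',
$$
where the $\xi_J$ are independent standard normal variables, independent of $\phi'$. We may assume that all $|\xi_J|\le K$. Given $\phi'$, the events
$$
\mathcal A_J=\Big\{\sup_{2J\cap B_R}|\phi|\le1+\eta\Big\},\qquad
\mathcal B_J=\mathcal A_J\cap\Big\{\max_J|\phi|\ge1-\eta,\ |\xi_J|\le K\Big\}
$$
depend on $\xi_J$ only. If $\phi\in\mathcal B_J$, then one of the functions $\phi\pm3e_J$ is outside $\mathcal A_J$. This shifts $\xi_J$ by $O(1/K)$, and so changes its density by a bounded factor. Hence, conditionally on $\phi'$,
$$
c\,\Prob(\mathcal B_J)\le1-\Prob(\mathcal A_J),\qquad\text{and so}\qquad
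\E\prod_J(\mathbf 1_{\mathcal A_J}+c\mathbf 1_{\mathcal B_J})\le1 .
$$
Thus all the $\mathcal A_J$ and at least $K$ of the $\mathcal B_J$ occur with probability at most $(1+c)^{-K}$. Summation over classes and levels proves \eqref{alg}.

It follows that $\E G\ge\frac12e^{-R^A}$, and that $\Psi=\E(G[\phi(0)]^q)/\E G$ gives the required approximation.

\emph{Step 3. Differentiation.} Fix $\mathcal P$ with $|\mathcal P|\le K\Lambda(2R)^d$. We read $\phi$ at $0$, at the points of $\mathcal P$, and at the nodes requested in Step 2. Omitting repetitions and adding idle readings, we may assume that exactly $N$ distinct interior points $y_1,\dots,y_N$ are read, where $K\le N\le R^C$. The point $y_i$ is chosen from a finite set as a function of the previous values $x_1,\dots,x_{i-1}$, and \emph{this rule does not depend on $\mathbf a$}.

Multiplying the conditional densities, we see that $x=(x_1,\dots,x_N)$ has density
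$$
g_{\mathbf a}(x)=(2\pi)^{-N/2}(\det\Gamma)^{-1/2}e^{-\Xi/2},\qquad\Xi=x\cdot\Gamma^{-1}x,
$$
where $\Gamma$ is the matrix of the covariance function at the points $y_i(x)$. The variable $\Xi$ is the sum of squares of the normalized innovations, so it has the $\chi^2_N$ distribution.

By \eqref{model}, an increment $\dot{\mathbf a}$ changes $Q$ into $Q((1+E)\cdot,\cdot)$. The operator $E$ on $(\cH,Q)$ is linear in $\dot{\mathbf a}$, and its norm is at most $CR^{2n}\sup|\dot{\mathbf a}|$. The matrix $\Gamma=\mathcal R\mathcal R^*$, where $\mathcal R$ is the restriction to $\{y_i\}$, changes into $\mathcal R(1+E)^{-1}\mathcal R^*$. So its derivatives in unit directions satisfy $-R^{C_k}\Gamma\le\partial^k\Gamma\le R^{C_k}\Gamma$. Consequently,
$$
|\partial^kg_{\mathbf a}(x)|\le R^{C_k}(N+\Xi)^kg_{\mathbf a}(x).
$$
For fixed $x$, the factor $G_2$ does not depend on $\mathbf a$, and $|\partial^kG_1|\le R^{C_k}G_1$. Therefore the $k$-th derivatives of the numerator and the denominator of $\Psi$ are at most $R^{C_k}\E[G(N+\Xi)^k]$. Separating the event $\Xi>10N$, we bound this by $R^{C_k}(\E G+e^{-K})\le2R^{C_k}\E G$. The quotient rule completes the proof.
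\end{proof}

\section{The calculation of the expansion}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Comparison with the Hilbert norm.} Let $R=R(h)$ be the largest power of $2$ with $Rh\le c_*$, where $c_*$ is a small constant. Dilate $M$ by the factor $1/h$ and put $\phi=h^{-H}X$. By \eqref{coer} this is a model of size $R$. In the coordinates centered at a point $x$, its data are
$$
\mathbf a_{x,h}(y)=\big(h^{2n-|\alpha|-|\beta|}a_{\alpha\beta},\ m,\ \psi\big)(x+hy).
$$
In this section the index $t$ denotes the parameter in \eqref{pot}. For any model put
$$
\varphi=\int_0^1\Big\langle\tfrac12\phi(0)^2-|\psi(0)\phi(0)|^p\Big\rangle_tdt\qquad(p<\infty),
$$
$$
\varphi=\frac12\int_0^R\langle\phi(0)^2\rangle_t^{\rm wall}dt-\frac12\int_1^R\langle\phi(0)^2\rangle_t\,dt\qquad(p=\infty).
$$
Let $\varphi_h(x)$ be this quantity for the dilated manifold with the origin at $x$. Then
\begin{equation}\label{interp}
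\ln Z(h)=-\frac12\ln\det(1+h^{-2n}L^{-1})+h^{-d}\int_M\varphi_h\,dv+O(R^{-\infty}).
\end{equation}
Indeed, the first term, with the Fredholm determinant, is $\ln\E F$ for $V=mu^2/2$. So \eqref{interp} follows by integrating $\partial_t\ln\E F$ along the families \eqref{pot}.

For $p=\infty$ we also use here that the wall has a negligible effect when $t\ge R$. To see this, note that the form $Q(u)+t\int mu^2$ dominates $c(\|\nabla^nu\|^2_{L_2(I)}+r^{-2n}\|u\|^2_{L_2(I)})$ for every cube $I$ of side $r=R^{-1/(2n)}$. As in \eqref{gauss}, the corresponding Gaussian field leaves $[-1,1]$ somewhere in $\Omega$ with probability at most $R^C\exp(-cR^{H/n})$.

\emph{Step 2. Passage to boxes.} In boundary charts, extend the coefficients smoothly across $\partial M$. For any dyadic $R\ge R_0$ and $|h|\le c_*/R$, let $f_R(x,h)$ be the value of $\varphi$ for $B_{R,\infty}$ with the data $\mathbf a_{x,h}$. For $\rho\le R$ and $x=(x',h\rho)$, let $g_R(x',\rho,h)$ be the value of $\varphi$ for $B_{R,\rho}$ minus $f_R(x,h)$. Put $g_R=0$ for $\rho>R$.

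These data define models, also for $h\le0$. Indeed, applying \eqref{coer} to functions concentrated near a point, we see that the form with $h=0$ dominates $c\|\nabla^nu\|^2_{L_2}$ on $\cH(B_R)$. By Friedrichs' inequality, the remaining terms are $O(|h|R)\|\nabla^nu\|^2_{L_2}$. So \eqref{model} holds if $c_*$ is small.

Lemma \ref{L2} shows that, up to a negligible error, $\varphi_h=f_{R(h)}$ away from the boundary and $\varphi_h=f_{R(h)}+g_{R(h)}$ near it. It also shows that $f_{2R}-f_R$ and $g_{2R}-g_R$ are $O(R^{-\infty})$ for $|h|\le c_*/(2R)$. For $p=\infty$, the range $R\le t\le2R$ is covered by the end of Step 1.

Lemma \ref{L3} provides functions $\tilde f_R$, $\tilde g_R$ that are negligibly close to $f_R$, $g_R$ and whose $k$-th derivatives in $h$ are at most $R^{C_k}$. We take $\tilde g_R=0$ for $\rho>R$. On an interval of length $\asymp1/R$, the Landau--Kolmogorov inequality reads
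$$
\sup|f^{(k)}|\le C_k\big((\sup|f|\cdot\sup|f^{(2k)}|)^{1/2}+R^k\sup|f|\big).
$$
Hence \emph{all} $h$-derivatives of $\tilde f_{2R}-\tilde f_R$ and $\tilde g_{2R}-\tilde g_R$ are negligible. Summing over dyadic $R$, we see that every derivative of $\tilde f_R$ and $\tilde g_R$ is bounded uniformly in $R$. Moreover, the limits
$$
b_j(x)=\lim_{R\to\infty}\frac{\partial_h^j\tilde f_R(x,0)}{j!},\qquad
\beta_j(x',\rho)=\lim_{R\to\infty}\frac{\partial_h^j\tilde g_R(x',\rho,0)}{j!}
$$
are attained with negligible error. In particular, $\beta_j$ decays faster than any power of $\rho$. By Taylor's formula, uniformly in $x$, $x'$ and $\rho$,
$$
f_{R(h)}(x,h)\sim\sum_jb_j(x)h^j,\qquad g_{R(h)}(x',\rho,h)\sim\sum_j\beta_j(x',\rho)h^j .
$$
By the uniqueness of asymptotic expansions, $b_j$ and $\beta_j$ are determined by $\varphi_h$. So they are measurable and do not depend on the chart. Integrating, we obtain
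\begin{equation}\label{loc}
\int_M\varphi_h\,dv\sim\sum_jh^j\int_Mb_j\,dv+\sum_jh^{j+1}\int_{\partial M}\int_0^\infty\beta_j(x',\rho)\,m(x',h\rho)\,d\rho\,dx',
\end{equation}
where $m(x',h\rho)$ stands for its Taylor series in $h$.

\emph{Step 3. Locality.} The $i$-th derivative of the data at $h=0$ is linear in the variables of degree $i$. Fix the variables of degree zero. By the chain rule, $\partial_h^j\tilde f_R$ and $\partial_h^j\tilde g_R$ at $h=0$ are homogeneous polynomials of degree $j$ in the remaining variables. The proof that their limits exist used only boxes, so it applies to arbitrary values of these variables. Hence $b_j$ and $\beta_j$ are such polynomials too, and the coefficients of $\beta_j$ decay rapidly in $\rho$.

The reflection $y\mapsto-y$ gives $f_R(x,-h)=f_R(x,h)$. So the odd part of $\tilde f_R$ is negligible together with its derivatives, and $b_j=0$ for odd $j$. Thus the coefficient of $h^j$ in \eqref{loc} is local of degree $j$.

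\emph{Step 4. The determinant.} This step is standard, cf. \cite{BFK}. Apply Steps 2 and 3 to $\langle\phi(0)^2\rangle$ with $V=mu^2/2$. With $\lambda=h^{-2n}$ we get
$$
\operatorname{Tr}(L+\lambda)^{-1}\sim\sum_je_j\lambda^{\frac{d-j}{2n}-1},
$$
where $e_j$ is local of degree $j$. Let $r(\lambda)$ be the remainder after the terms with $j\le d$. For $\frac d{2n}<\operatorname{Re}z<1$,
$$
\zeta(z)=\frac{\sin\pi z}\pi\Big(\int_0^1\lambda^{-z}\operatorname{Tr}(L+\lambda)^{-1}d\lambda+\sum_{j\le d}\frac{e_j}{z-\frac{d-j}{2n}}+\int_1^\infty\lambda^{-z}r(\lambda)\,d\lambda\Big).
$$
This formula continues $\zeta$ to the origin. It shows that $\zeta(0)=e_d$, and that $\zeta'(0)$ is the constant term in the expansion of $\int_0^\lambda\operatorname{Tr}(L+t)^{-1}dt$. Thus
$$
\ln\det(1+\lambda L^{-1})\sim-\ln\det L+\zeta(0)\ln\lambda+\sum_{j\ne d}\frac{2n}{d-j}\,e_j\lambda^{\frac{d-j}{2n}} .
$$
Together with \eqref{interp} and \eqref{loc}, this proves \eqref{main}.

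Finally, take $\asymp h^{-d}$ bump functions $u_i$ with $Q(u_i)=1$, supported in disjoint unit cubes of the dilated manifold. By Anderson's inequality, $Z(h)$ does not decrease if $\phi$ is replaced by $\sum\xi_iu_i$ with independent standard normal $\xi_i$. Hence $Z(h)\le\exp(-ch^{-d})$, and $c_0>0$.
\end{proof}

\section{Processes on an interval}

Let $M=[0,1]$, $dv=dx$ and $a_{nn}=1$. At each endpoint, $L$ has boundary conditions of orders $k$ for $k\in S$, and of orders $2n-1-k$ for the remaining $k<n$. Let $\varkappa_0$ and $\varkappa_1$ be the sums of these orders at $0$ and at $1$. Put $\gamma=n-\frac12+\frac1p$. In this case the universal functions cancel from the comparison theorem.

\begin{theorem}\label{T3}
Let $1\le p\le\infty$, and let the weights $\psi_1,\psi_2$ be as in Section 2. If $\int_0^1\psi_1^{1/\gamma}dx=\int_0^1\psi_2^{1/\gamma}dx$, then
$$
\lim_{\ep\to0}\frac{\Prob\{\|\psi_1X\|_p\le\ep\}}{\Prob\{\|\psi_2X\|_p\le\ep\}}
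=\prod_{i=0,1}\Big(\frac{\psi_2(i)}{\psi_1(i)}\Big)^{\frac{2\varkappa_i-n(2n-1)}{4\gamma}} .
$$
\end{theorem}

\begin{proof}
Write $\psi=\tau^\gamma$. Apply Theorem \ref{T1} with the measure $\tau^{2n}dx$ and the weight $\psi\tau^{-2n/p}$. The norm is unchanged, and the operator becomes $\tau^{-2n}L$. All variables of degree zero are functions of $\tau$. So, with universal functions $f$ and $f_S$,
$$
c_0=\int_0^1f(\tau(x))\,dx,\qquad c_1=f_{S_0}(\tau(0))+f_{S_1}(\tau(1)),
$$
and $\zeta(0)$ has the same form as $c_1$.

To identify these functions, take a constant $\tau$ and the form $\int((u^{(n)})^2+\tau^{2n}u^2)\,dx$ on $[0,1/\tau]$, with the same $S$ at both ends. The substitution $u(x)=\tau^{-H}u_1(\tau x)$ shows that neither $Z(h)$ nor the spectrum depends on $\tau$. Hence $f(\tau)=\tau f(1)$, and the endpoint contributions to $c_1$ and $\zeta(0)$ are constant.

By Corollary \ref{comp}, the limit equals $\big(\det(\tau_1^{-2n}L)/\det(\tau_2^{-2n}L)\big)^{1/2}$. For given $\tau_1,\tau_2$ this does not depend on $p$. For $p=2$, Nazarov and Pusev \cite[Theorem 2]{NP} proved that the limit is $\prod_i(\tau_2(i)/\tau_1(i))^{(2\varkappa_i-n(2n-1))/4}$; their weight is our $\tau^{2n}$.
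\end{proof}

For the $(n-1)$-times integrated Wiener process $W_{n-1}$ we have $S_0=\{0,\dots,n-1\}$ and $S_1=\varnothing$. For the Mat\'ern process $U^{(n)}$, which is stationary with spectral density proportional to $(1+\xi^2)^{-n}$, both sets are empty. This gives the following.

\begin{proposition}
Let $1\le p\le\infty$, and let $\psi$ be smooth and positive, with $\int_0^1\psi^{1/\gamma}dx=1$. Then
\begin{align*}
\Prob\{\|\psi W_{n-1}\|_p\le\ep\}&\sim\big(\psi(0)/\psi(1)\big)^{\frac{n^2}{4\gamma}}\,\Prob\{\|W_{n-1}\|_p\le\ep\},\\
\Prob\{\|\psi U^{(n)}\|_p\le\ep\}&\sim\big(\psi(0)\psi(1)\big)^{-\frac{n^2}{4\gamma}}\,\Prob\{\|U^{(n)}\|_p\le\ep\}.
\end{align*}
\end{proposition}

\section{Fields on closed manifolds}

If $\partial M=\varnothing$, local quantities of odd degree vanish. In particular, for odd $d$ we have $\zeta(0)=c_d=0$, and the factor in front of the exponential in \eqref{sup} is exactly $\sqrt{\det L}$.

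Let $v$ be the Riemannian volume of the metric $g$. Let $X$ be the Whittle--Mat\'ern field, that is, $L=(k^2-\Delta)^n$ with $k>0$. On a space of constant curvature the local densities with respect to $v$ are constant, and Corollary \ref{comp} gives the following.

\begin{proposition}
Let $M_1$, $M_2$ be closed manifolds with the same dimension, volume and constant sectional curvature. Then, for the same $k$, $n$ and every $1\le p\le\infty$,
$$
\lim_{\ep\to0}\frac{\Prob\{\|X_{M_1}\|_p\le\ep\}}{\Prob\{\|X_{M_2}\|_p\le\ep\}}=\Big(\frac{\det(k^2-\Delta_{M_1})}{\det(k^2-\Delta_{M_2})}\Big)^{n/2}.
$$
\end{proposition}

Now let the metric be arbitrary, and write $\psi=e^{(H+d/p)\sigma}$. Put $g'=e^{2\sigma}g$ and $X'=e^{H\sigma}X$, and mark the objects of $g'$ with primes. Then $\|\psi X\|_p$ is the unweighted norm of $X'$ in $L_p(v')$, and the operator of $X'$ has the spectrum of $L_\sigma=e^{-2n\sigma}L$.

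At the center of $g'$-normal coordinates, the variables of degree zero take universal values, and those of degree one are linear in $\nabla'\sigma$. Those of degree two are linear in $k^2e^{-2\sigma}$, the curvature of $g'$, $(\nabla')^2\sigma$ and $\nabla'\sigma\otimes\nabla'\sigma$. The densities are invariant under rotations of the coordinates, and $\int\Delta'\sigma\,dv'=0$. Therefore
\begin{equation}\label{c2}
c_0=\kappa_0v'(M),\qquad c_2=\int_M\big(\kappa_1k^2e^{-2\sigma}+\kappa_2\operatorname{Scal}'+\kappa_3|\nabla'\sigma|^2\big)dv',
\end{equation}
where the $\kappa_i$ depend only on $d,n,p$.

For $d=2$ and $\sigma=0$, the heat kernel expansion gives $\zeta(0)=\chi/6-k^2v(M)/(4\pi)$, where $\chi$ is the Euler characteristic. So \eqref{sup}, \eqref{c2} and the Gauss--Bonnet theorem yield the next statement.

\begin{proposition}
Put $\mathcal D=\det(k^2-\Delta)^{n/2}$. For $d=2$,
$$
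\Prob\{\max|X|\le\ep\}\sim\mathcal D\,\ep^{\frac n{n-1}\left(\frac\chi6-\frac{k^2v(M)}{4\pi}\right)}\exp\Big(-\kappa_0v(M)\ep^{-\frac2{n-1}}-\kappa_1k^2v(M)-4\pi\kappa_2\chi\Big).
$$
For $d=3$,
$$
\Prob\{\max|X|\le\ep\}\sim\mathcal D\exp\Big(-\kappa_0v(M)\ep^{-3/H}-\ep^{-1/H}\int_M(\kappa_1k^2+\kappa_2\operatorname{Scal})\,dv\Big).
$$
\end{proposition}

We conclude with the comparison theorem for weights on a surface.

\begin{proposition}
Let $d=2$, $1\le p\le\infty$ and $\psi_i=e^{(H+2/p)\sigma_i}$, where $\int e^{2\sigma_1}dv=\int e^{2\sigma_2}dv$. Then
$$
\lim_{\ep\to0}\frac{\Prob\{\|\psi_1X\|_p\le\ep\}}{\Prob\{\|\psi_2X\|_p\le\ep\}}=\Big(\frac{\det L_{\sigma_1}}{\det L_{\sigma_2}}\Big)^{1/2}\exp\Big(\kappa_3\int_M\big(|\nabla\sigma_2|^2-|\nabla\sigma_1|^2\big)dv\Big).
$$
\end{proposition}

\begin{proof}
The value $\zeta(0)$ for $L_\sigma$ does not depend on $\sigma$. Indeed, the variation of $\zeta(z)$ is $2nz\operatorname{Tr}(\dot\sigma L_\sigma^{-z})$, and the trace is regular at $z=0$; cf. \cite{BO}. By \eqref{c2} and the conformal invariance of the Dirichlet integral, $c_2=\kappa_1k^2v(M)+4\pi\kappa_2\chi+\kappa_3\int|\nabla\sigma|^2dv$. It remains to apply Corollary \ref{comp}.
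\end{proof}

\end{document}
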